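\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\I}{\mathbf i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Hol}{\mathrm H}
\newcommand{\FSL}{L_{\mathrm{FSL}}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bsi}{{\boldsymbol\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{\bf Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wong and Yang proved their Volume Conjecture for the relative Reshetikhin-Turaev invariants of the pairs that arise from a fundamental shadow link by a change-of-pair operation, when the cone angles are small. We give a short proof of this theorem, including the Chern-Simons term. The invariant is a finite oscillating sum. We switch on its phase gradually, starting from a sum of positive terms, and show by summation by parts that the sum obeys a linear differential equation up to a small error. The proof uses no quantum dilogarithm, no Poisson summation, no deformation of contours and no saddle point approximation.
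\end{abstract}

\section{Introduction}

Wong and Yang\,\cite{WY} conjectured that the relative Reshetikhin-Turaev invariants of a colored framed link in a closed $3$-manifold recover the volume and the Chern-Simons invariant of a hyperbolic cone metric. They proved this at small cone angles for pairs built from fundamental shadow links. Their proof converts a finite sum into a series of oscillatory integrals and estimates these integrals. The purpose of this paper is to prove the same theorem by working with the finite sum itself.

\subsection{The Volume Conjecture for small cone angles}

Let $\FSL=L_1\cup\dots\cup L_n$ be a framed fundamental shadow link in $M_c=\#^{c+1}(S^2\times S^1)$ (see Section \ref{fsl}), and split $\{1,\dots,n\}$ into two subsets $I$ and $J.$ For $i\in I,$ take a meridian $L_i^*$ of $L_i$ with any framing. The \emph{change-of-pair operation} produces the pair $(M,L)$ in which $M$ is the surgery of $M_c$ along $\bigcup_{i\in I}L_i,$ and $L=\bigcup_{i\in I}L_i^*\cup\bigcup_{j\in J}L_j.$ We fix such a pair. Throughout, $r$ is odd, $\I=\sqrt{-1},$ and the invariants are evaluated at $q=e^{2\pi\I/r}.$

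\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{WY}}]\label{main}
There is an $\epsilon>0$ with the following property. For each $r,$ color $L_i^*$ by $n_i=n_i^{(r)}$ and $L_j$ by $m_j=m_j^{(r)},$ and suppose that the numbers
$$\theta_i=\Big|2\pi-\lim_{r\to\infty}\frac{4\pi n_i}{r}\Big|\quad(i\in I),\qquad \theta_j=\Big|2\pi-\lim_{r\to\infty}\frac{4\pi m_j}{r}\Big|\quad(j\in J)$$
are all less than $\epsilon.$ Let $M_{L_\bth}$ denote $M$ with the hyperbolic cone metric of cone angles $\bth=(\theta_1,\dots,\theta_n)$ along $L.$ Then
$$\lim_{r\to\infty}\frac{4\pi}{r}\log\RT_r(M,L,(\mathbf n_I,\mathbf m_J))=\Vol(M_{L_\bth})+\I\,\CS(M_{L_\bth})\quad\mod \I\pi^2\mathbb Z.$$
\end{theorem}

We prove the sharper Theorem \ref{main2}, which controls the argument of the invariant and so specifies the branch of the logarithm.

\subsection{Relationship with earlier work}

The proof in \cite{WY} follows Ohtsuki\,\cite{O}. The summand is interpolated by quantum dilogarithms and cut off by a bump function, and Poisson summation is applied. The leading Fourier coefficients are evaluated by deforming the domain of integration and using a saddle point theorem with parameters, which rests on a complex Morse lemma. Further deformations bound the other coefficients.

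Later work has gone beyond Theorem \ref{main}. Wong and Yang\,\cite{WY2} identified the leading coefficient with a Reidemeister torsion, and Pandey and Wong\,\cite{PW} allowed rational fillings. Shen\,\cite{S} treated long integral fillings at cone angle $2\pi,$ and Meng, Wu, Yang and Yang\,\cite{MWYY} treated cone metrics whose volume is close to that of the complement. These extensions also rest on Poisson summation and saddle point analysis, and we do not reprove them.

Our argument replaces that analysis. Its ingredients are familiar elsewhere. Combining Dyson-Schwinger equations with an interpolation of the potential is a standard technique for random matrices; see \cite{BGK}, and \cite{BGG} for discrete equations of this kind. Division by the gradient of the phase appears in the treatment of stationary phase in \cite[Section 7.7]{H}. Iterating Cauchy estimates about $1/h$ times on shrinking domains, to reach an error exponentially small in $1/h,$ is a device from averaging theory\,\cite{N}. We know of no earlier use of this combination for a volume conjecture.

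The geometric part is not new. Propositions \ref{NeuZ} and \ref{crit} are due to Wong and Yang, and we reprove them by their argument in our coordinates. Proposition \ref{max} is essentially the bound of Belletti, Detcherry, Kalfagianni and Yang\,\cite{BDKY} (see also \cite{WY,PW}). Steps 1 and 2 of its proof are lemmas of \cite{BDKY}, for which we give short proofs in place of a case analysis of critical points. Coordinates that shift the colors by $1$ and treat the eight factorials symmetrically appear, for example, in \cite{MWYY}.

\subsection{Outline of the proof of Theorem \ref{main}}

Put $h=2\pi/r.$ In Section \ref{comp} we reduce the invariant to sums $\sum\pm w(\bz)e^{\I P(\bz)/h}$ over a lattice of mesh $h.$ Here $P$ is a real quadratic polynomial, and $w$ is a positive weight of size about $e^{U/h}.$ In Section \ref{pot} we locate the maximum of $U$ and relate $U$ to the Neumann-Zagier potential function. Only the terms near the maximum matter, and there the sign is constant.

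In Section \ref{Asy} we consider $\langle f\rangle=\sum fw\,e^{\I tP/h}$ for $t\in[0,1].$ Let $\bz^*$ be the critical point of $U+\I tP,$ and let $\Psi$ be the critical value. The ratio of two neighboring weights is an explicit expression in sines. Summation by parts with this ratio gives $\langle f\rangle\approx f(\bz^*)\langle1\rangle$ for holomorphic $f$ (Lemmas \ref{parts} and \ref{bound}). Hence
$$h\frac{d}{dt}\log\langle 1\rangle=\I\frac{\langle P\rangle}{\langle1\rangle}\approx \I P(\bz^*)=\frac{d\Psi}{dt}.$$
At $t=0$ the terms are positive, so $h\log\langle1\rangle\approx\max U=\Psi.$ Integrating carries this relation to $t=1$ (Proposition \ref{ode}), where $\Psi$ gives the volume and the Chern-Simons invariant.

Everything we quote is stated in Section \ref{pre}, and all of it is also taken as background in \cite{WY}.

\section{Preliminaries}\label{pre}

The conventions are those of \cite[Section 2]{WY}. We write $h=2\pi/r,$ so that $q=e^{\I h}.$ For vectors, $|\cdot|$ is the maximum norm.

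\subsection{Relative Reshetikhin-Turaev invariants}\label{RRT}

The colors are $0,2,\dots,r-3.$ Put $[m]=\sin(mh)/\sin h,$ $[m]!=[1]\cdots[m]$ and $\mu_r=2\sin h/\sqrt r.$ Suppose $M$ is the surgery on a framed link $L'\subset S^3$ whose linking matrix has signature $\mathrm{sig}(L').$ Give each component of $L'$ the Kirby color $\mu_r\sum_m[m+1]e_m,$ where $e_m$ stands for the color $m.$ The invariant of a colored framed link $L\subset M$ is the Kauffman bracket of $L\cup L'$ multiplied by $\mu_re^{\I\pi(\frac3r+\frac{r+1}4)\mathrm{sig}(L')}$\,\cite{BHMV,Li}.

We need two standard rules for a component of color $m.$ Raising its framing by one multiplies the bracket by $q^{m(m+2)/2}.$ Encircling it by a $0$-framed meridian of color $m'$ multiplies the bracket by $[(m+1)(m'+1)]/[m+1].$

\subsection{Hyperbolic cone manifolds}

Choose a basis $(u_k,v_k)$ with $u_k\cdot v_k=1$ for each cusp of the hyperbolic manifold $M\smallsetminus L,$ and let $\Hol$ denote logarithmic holonomy. The numbers $\Hol(u_k)$ are coordinates on the deformation space near the complete structure. The Neumann-Zagier potential function\,\cite{NZ} is a holomorphic function $\Phi$ of these coordinates, even in each of them, with
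\begin{equation}\label{NZ}
\frac{\partial\Phi}{\partial\Hol(u_k)}=\frac{\Hol(v_k)}2,\qquad \frac{\Phi(\mathbf 0)}{\I}=\Vol(M\smallsetminus L)+\I\,\CS(M\smallsetminus L)\mod\I\pi^2\mathbb Z.
\end{equation}

Let $\mathfrak m_k$ and $\gamma_k$ be the meridian and the framing curve of the $k$-th component of $L,$ with $\mathfrak m_k\cdot\gamma_k=1.$ For small $\bth,$ a solution of the equations $\Hol(\mathfrak m_k)=\I\theta_k$ near the complete structure gives the cone manifold $M_{L_\bth},$ which is unique by \cite{Ko}. A zero angle means a cusp. At this solution,
\begin{equation}\label{VCS}
\Vol(M_{L_\bth})+\I\,\CS(M_{L_\bth})=\frac{\Phi}{\I}+\sum_{k=1}^n\Big(\frac{\theta_k\Hol(\gamma_k)}4-\frac{\Hol(u_k)\Hol(v_k)}{4\I}\Big).
\end{equation}
The real part is the volume formula of \cite{NZ} with $\theta_k$ in place of $2\pi.$ The imaginary part, modulo $\pi^2\mathbb Z,$ is the definition of $\CS(M_{L_\bth})$ in \cite[Section 2.2]{WY}.

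\subsection{Quantum $6j$-symbols and volumes of tetrahedra}

Number the edges of a tetrahedron so that its vertices $1,2,3,4$ meet the triples of edges $123,$ $156,$ $246,$ $345.$ For $\bx\in\mathbb C^6,$ let $T_1(\bx),\dots,T_4(\bx)$ be half the sums of the coordinates over these triples. Let $Q_1(\bx),Q_2(\bx),Q_3(\bx)$ be half the sums over $1245,$ $1346,$ $2356.$

A $6$-tuple $\mathbf m$ of colors is admissible if $T_i\leqslant Q_j$ and $T_i\leqslant r-2$ for all $i,j,$ where $T_i=T_i(\mathbf m)$ and $Q_j=Q_j(\mathbf m).$ Its quantum $6j$-symbol is
\begin{equation}\label{6j}
\bigg|\begin{matrix}m_1&m_2&m_3\\m_4&m_5&m_6\end{matrix}\bigg|=\prod_{i=1}^4\big(\I^{-T_i}\Delta_i\big)\sum_{N=\max T_i}^{\min\{Q_1,Q_2,Q_3,r-2\}}\frac{(-1)^N[N+1]!}{\prod_{i=1}^4[N-T_i]!\prod_{j=1}^3[Q_j-N]!}.
\end{equation}
If $m,m',m''$ are the colors at the vertex $i,$ then $\Delta_i$ is the positive, or positive imaginary, square root of $[T_i-m]![T_i-m']![T_i-m'']!/[T_i+1]!.$ The symbol of an inadmissible tuple is $0.$

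The Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ is odd and $\pi$-periodic, and $\Lambda(2\theta)=2\Lambda(\theta)-2\Lambda(\frac\pi2-\theta).$ The regular ideal octahedron has volume $v_8=8\Lambda(\frac\pi4).$ For $0\leqslant a\leqslant r-1,$ put $F(a)=\prod_{j=1}^a|2\sin jh|.$ Then
\begin{equation}\label{F}
F(a)F(r-1-a)=r,\qquad \log F(a)=-\frac{\Lambda(\lambda)}h+O(\log r)\quad\text{if }|\lambda-ah|\leqslant h,
\end{equation}
uniformly in $a$ and $\lambda.$ The first formula follows from $\prod_{j=1}^{r-1}(1-q^{2j})=r.$ The second compares a Riemann sum with its integral; see \cite[Lemma 3.1 and the remark after it]{BDKY}.

Now set $Q_4(\bx)=0.$ For $i,j\in\{1,\dots,4\},$ define
$$\alpha_i=\frac\pi4+\xi-T_i(\bx),\qquad\beta_j=\frac\pi4+Q_j(\bx)-\xi.$$
These eight numbers determine $(\bx,\xi)$ and have sum $2\pi.$ Let $\Sigma\subset\mathbb R^7$ be the simplex on which they are all nonnegative, and define on $\Sigma$
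$$V(\bx,\xi)=\sum_{i=1}^4\Lambda(\alpha_i)+\sum_{j=1}^4\Lambda(\beta_j)-\frac12\sum_{i,j=1}^4\Lambda(\alpha_i+\beta_j).$$
This function extends holomorphically to a neighborhood of the origin. We use the volume formula of Murakami-Yano and Ushijima in the form found by Costantino (see also \cite[Appendix]{BDKY}). The usual variables are $\pi+x_e$ and $\frac{7\pi}4+\xi.$

\begin{theorem}[\cite{MY,U,C1}]\label{MYU}
Suppose $x_1,\dots,x_6$ are nonzero real numbers and that $|x_e|+|x_{e'}|+|x_{e''}|<\pi$ for the three edges at each vertex. Then the truncated hyperideal tetrahedron with dihedral angles $|x_1|,\dots,|x_6|$ has volume $\max\{V(\bx,\xi)\mid(\bx,\xi)\in\Sigma\}.$
\end{theorem}

By the Schl\"afli formula, the derivative of this volume with respect to a dihedral angle is $-\frac12$ times the length of the corresponding edge.

\subsection{Fundamental shadow links}\label{fsl}

Glue the $4c$ triangles of $c$ truncated tetrahedra in pairs to form a connected, possibly non-orientable, handlebody. Its orientable double is $M_c,$ and the edges of the tetrahedra join up to form a \emph{fundamental shadow link} $\FSL$\,\cite{CT}. Given a vector $\bx=(x_1,\dots,x_n)$ indexed by the components, we write $\bx_s=(x_{s_1},\dots,x_{s_6})$ for the values it induces on the edges of the $s$-th tetrahedron.

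For small $\theta_k>0,$ the hyperideal tetrahedra with dihedral angles $\bth_s/2$ assemble into a cone metric on $(M_c,\FSL).$ Let $u_k$ be the meridian of $L_k.$ There are a longitude $v_k$ and an integer $\iota_k,$ the signed number of half twists that the gluing maps make along $L_k,$ such that in this metric
\begin{equation}\label{hol}
\Hol(u_k)=\I\theta_k,\qquad\Hol(v_k)=-\mathrm{length}(L_k)+\frac{\I\iota_k\theta_k}2.
\end{equation}
The complete structure has volume $2cv_8.$ By \cite{MO,MR}, its Chern-Simons invariant is $\frac{\pi^2}2\sum_k\iota_k$ modulo $\pi^2\mathbb Z$ (see \cite[Section 2.4]{WY}). We fix the constant in (\ref{NZ}) by
$$\frac{\Phi(\mathbf 0)}{\I}=\mathcal V:=2cv_8+\frac{\I\pi^2}2\sum_{k=1}^n\iota_k.$$
With this choice, (\ref{VCS}) makes $\CS(M_{L_\bth})$ a real number depending continuously on $\bth.$

Let $p_ku_k+v_k$ be the framing of $L_k,$ and let $q_i\in\mathbb Z$ be the framing of $L_i^*.$ The pair $(M,L)$ has the same complement as $(M_c,\FSL),$ and its meridians and framing curves are
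\begin{equation}\label{curves}
\begin{aligned}
\mathfrak m_i&=p_iu_i+v_i,&\gamma_i&=-u_i+q_i\mathfrak m_i&&(i\in I),\\
\mathfrak m_j&=u_j,&\gamma_j&=p_ju_j+v_j&&(j\in J).
\end{aligned}
\end{equation}
Finally, Costantino's formula\,\cite{C1,C2} reads
\begin{equation}\label{Cos}
\RT_r(M_c,\FSL,\mathbf m)=\mu_r^{-c}\prod_{k=1}^n\Big((-1)^{\frac{m_k}2}q^{\frac{m_k(m_k+2)}4}\Big)^{2p_k+\iota_k}\prod_{s=1}^c\bigg|\begin{matrix}m_{s_1}&m_{s_2}&m_{s_3}\\m_{s_4}&m_{s_5}&m_{s_6}\end{matrix}\bigg|.
\end{equation}

\section{Computation of the relative Reshetikhin-Turaev invariants}\label{comp}

In this section we state the precise form of the theorem, and separate the terms of the invariant into a positive weight and a quadratic phase.

Call a sequence $\kappa_r,$ nonzero for large $r,$ \emph{tame} if $\log|\kappa_r|=O(\log r)$ and $e^{-\I\pi\nu r/4}\kappa_r/|\kappa_r|$ converges for some integer $\nu.$ Products and quotients of tame sequences are tame. Choosing $\arg\kappa_r$ to be $\pi\nu r/4$ plus a convergent sequence, we have $\frac{4\pi}r\log\kappa_r\to\I\nu\pi^2.$

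Record the coloring of $L$ by the vector $\by\in\mathbb R^n$ with
$$y_i=h(n_i+1)-\pi\quad(i\in I),\qquad y_j=h(m_j+1)-\pi\quad(j\in J),$$
and put $\bth(\by)=(2|y_1|,\dots,2|y_n|).$ In Theorem \ref{main}, $\by$ converges and $\bth(\by)\to\bth$ as $r\to\infty.$ That theorem is therefore a consequence of the following one.

\begin{theorem}\label{main2}
If $\by$ converges as $r\to\infty$ to a sufficiently small vector, then there is a tame sequence $\kappa_r$ such that, for large $r,$
$$\RT_r(M,L,(\mathbf n_I,\mathbf m_J))=\kappa_r\,e^{\frac r{4\pi}\big(\Vol(M_{L_{\bth(\by)}})+\I\,\CS(M_{L_{\bth(\by)}})\big)}.$$
\end{theorem}

By the rules of Section \ref{RRT}, the left hand side is a tame factor times
\begin{equation}\label{surgery}
\sum_{\mathbf m_I}\RT_r(M_c,\FSL,(\mathbf m_I,\mathbf m_J))\prod_{i\in I}q^{\frac{q_in_i(n_i+2)}2}[(m_i+1)(n_i+1)].
\end{equation}
Inserting (\ref{Cos}) and (\ref{6j}) gives a sum over the colors $\mathbf m_I$ and one index $N_s$ for each tetrahedron. Put
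$$x_k=h(m_k+1)-\pi,\qquad\xi_s=h\Big(N_s+\frac74\Big)-\frac{7\pi}4,\qquad\bz=\Big(\Big(\frac{x_i}2\Big)_{i\in I},\xi_1,\dots,\xi_c\Big).$$
Thus $x_j=y_j$ for $j\in J,$ and $\bz$ runs over a finite subset $\Gamma$ of a translate of $h\mathbb Z^d,$ where $d=|I|+c.$

For a single tetrahedron, let $a_i=N-T_i(\mathbf m),$ let $b_j=Q_j(\mathbf m)-N$ for $j\leqslant3,$ and let $b_4=r-2-N.$ Admissibility and the range of $N$ together say exactly that these eight integers are nonnegative. Moreover,
\begin{equation}\label{ab}
\alpha_i=h\Big(a_i+\frac14\Big),\qquad\beta_j=h\Big(b_j+\frac14\Big).
\end{equation}
So $\Gamma$ consists of the points of the translated lattice with $(\bx_s,\xi_s)\in\Sigma$ for all $s.$ It has at most $r^d$ points. Define
\begin{align*}
w(\bz)&=e^{-cv_8/h}\prod_{s=1}^c\frac{\prod_{i,j=1}^4F(a_{s,i}+b_{s,j})^{1/2}}{\prod_{i=1}^4F(a_{s,i})F(b_{s,i})},\\
U(\bz,\by)&=\sum_{s=1}^c\big(V(\bx_s,\xi_s)-v_8\big),\\
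P(\bz,\by)&=\frac12\sum_{k=1}^n\Big(p_k+\frac{\iota_k}2\Big)x_k^2+\sum_{i\in I}\Big(x_iy_i+\frac{q_i}2y_i^2\Big).
\end{align*}
Note that $\Gamma,$ $w$ and $U$ do not depend on $(y_i)_{i\in I}.$ For $\bsi\in\{\pm1\}^I,$ let $\bsi\by$ be $\by$ with each $y_i,$ $i\in I,$ replaced by $\sigma_iy_i.$ Below, ``near the origin'' refers to a neighborhood of $(\bz,\by)=\mathbf 0$ independent of $r,$ and $r$ is assumed large.

\begin{proposition}\label{computation}
There are a tame sequence $\kappa_r'$ and signs $\chi(\bz)=\pm1,$ equal to $1$ near the origin, such that
$$\RT_r(M,L,(\mathbf n_I,\mathbf m_J))=\kappa'_r\,e^{\frac{\mathcal V}{2h}}\sum_{\bsi\in\{\pm1\}^I}S(\bsi\by),\qquad S(\by)=\sum_{\bz\in\Gamma}\chi(\bz)w(\bz)e^{\I P(\bz,\by)/h}.$$
\end{proposition}

\begin{proof}
The twelve factorials in the numerators of the $\Delta_i^2$ are the $[a_i+b_j]!$ with $j\leqslant3.$ By (\ref{F}), $F(N+1)=r/F(b_4)$ and $F(T_i+1)=r/F(a_i+b_4).$ Hence the term of index $\bz$ in the product of the $c$ symbols has modulus $(\frac2r\sin h)^ce^{cv_8/h}w(\bz).$

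Two glued triangles carry the same three colors, so the $4c$ factors $\I^{-T_i}\Delta_i$ pair up into $2c$ real numbers $(-1)^{T_i}\Delta_i^2.$ The term is therefore real. Near the origin, all of $a_i,$ $b_j$ and $a_i+b_j$ are less than $\frac r2,$ so their quantum factorials are positive. The numbers $N+1$ and $T_i+1$ lie in $(\frac r2,r),$ so $(-1)^N[N+1]!$ and $(-1)^{T_i}[T_i+1]!$ have the sign $(-1)^{(r+1)/2}.$ Thus near the origin the sign of the term is independent of $\bz$ and is tame.

For colors $m,m'$ put $x=h(m+1)-\pi$ and $y=h(m'+1)-\pi.$ Expanding $x^2$ and $xy$ gives
\begin{align*}
(-1)^{\frac m2}q^{\frac{m(m+2)}4}&=e^{\I(\frac\pi2-\frac h4-\frac{\pi r}8)}\,e^{\frac{\I x^2}{4h}},\\
[(m+1)(m'+1)]&=\frac{(-1)^{\frac{r+1}2}}{2\sin h}\Big(e^{\frac{\I xy}h}+e^{-\frac{\I xy}h}\Big).
\end{align*}
Substituting these in (\ref{surgery}) produces the phases $P(\bz,\bsi\by).$ The constant in the first line has a tame square and occurs to a power congruent to $\sum_k\iota_k$ modulo $2.$ Up to a tame factor it therefore contributes $e^{\I\pi r\sum_k\iota_k/8},$ and the product of this with $e^{cv_8/h}$ is $e^{\mathcal V/2h}.$ All other constants are tame.
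\end{proof}

The next lemma is all we need to know about the positive weight $w.$ Let $\be_1,\dots,\be_d$ be the standard basis of $\mathbb C^d,$ and let $\partial_l=\partial/\partial z_l.$

\begin{lemma}\label{weight}
\begin{enumerate}[(1)]
\item $\log w(\bz)=U(\bz,\by)/h+O(\log r),$ uniformly in $\bz\in\Gamma$ and $\by.$
\item There are functions $R_l(\bz,\by,h),$ holomorphic near $\mathbf 0$ in all the variables, such that $R_l(\bz,\by,0)=e^{\partial_lU(\bz,\by)}$ and, for $\bz\in\Gamma$ near the origin,
$$w(\bz+h\be_l)=R_l(\bz,\by,h)\,w(\bz).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{F}) and (\ref{ab}). For (2), take a factor $F(a)$ occurring in $w,$ and let $\lambda$ be the corresponding affine function $\alpha_i,$ $\beta_j$ or $\alpha_i+\beta_j.$ By (\ref{ab}), the step $h\be_l$ changes $a$ by the integer $\partial_l\lambda.$ It thus multiplies or divides $F(a)$ by $|\partial_l\lambda|$ factors of the form $2\sin(\lambda+\mathrm{const}\cdot h).$ Since $\lambda$ is close to $\frac\pi4$ or $\frac\pi2,$ these factors are positive and have holomorphic square roots. At $h=0$ the multiplier of $F(a)$ is $(2\sin\lambda)^{\partial_l\lambda}=e^{-\partial_l(\Lambda(\lambda))}.$ Now take the product over all the factors of $w.$
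\end{proof}

\section{Relationship with the Neumann-Zagier potential function}\label{pot}

We first locate the maximum of $V,$ and then identify the critical values of $V$ in $\xi$ near this maximum.

\begin{proposition}\label{max}
On $\Sigma$ we have $V\leqslant v_8,$ with equality exactly at the origin. The Hessian of $V$ at the origin is negative definite.
\end{proposition}

\begin{proof}
Clearly $V(\mathbf 0)=v_8.$ Since $\Lambda''=-\cot,$ the Hessian at the origin is $-\sum d\alpha_i^2-\sum d\beta_j^2,$ which is negative definite.

Assign $\alpha_i+\beta_j$ to the vertex whose number is the $(i,j)$ entry of the Latin square
$$\begin{pmatrix}4&3&2&1\\3&4&1&2\\2&1&4&3\\1&2&3&4\end{pmatrix}.$$
If the edges at the vertex $\nu$ carry the coordinates $x,x',x'',$ then the four numbers assigned to it are
\begin{equation}\label{four}
\frac{\pi-x-x'-x''}2,\quad\frac{\pi-x+x'+x''}2,\quad\frac{\pi+x-x'+x''}2,\quad\frac{\pi+x+x'-x''}2.
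\end{equation}
They are nonnegative on $\Sigma,$ and adding them in pairs shows that $|\bx|\leqslant\pi.$ Let $V_\nu$ be the sum of the values of $\Lambda$ at these four numbers, and let $V_0=\sum\Lambda(\alpha_i)+\sum\Lambda(\beta_j).$ Then $V=V_0-\frac12(V_1+V_2+V_3+V_4).$

\medskip\noindent{\bf Step 1.} \emph{For each $\nu,$ $V_0-V_\nu\leqslant v_8,$ with equality only at the origin.}

The left hand side is the sum of $\Lambda(\alpha)+\Lambda(\beta)-\Lambda(\alpha+\beta)$ over four disjoint pairs $(\alpha,\beta)=(\alpha_i,\beta_j).$ For such a pair, let $\omega\in[0,\pi)$ be $\alpha+\beta$ reduced modulo $\pi.$ The derivative of $\Lambda(\alpha)+\Lambda(\omega-\alpha)$ in $\alpha$ has the sign of $\sin^2(\omega-\alpha)-\sin^2\alpha=\sin\omega\sin(\omega-2\alpha).$ Hence
$$\Lambda(\alpha)+\Lambda(\beta)-\Lambda(\alpha+\beta)\leqslant2\Lambda\Big(\frac\omega2\Big)-\Lambda(\omega)=2\Lambda\Big(\frac{\pi-\omega}2\Big),$$
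and for $\omega\neq0$ equality requires $\alpha\equiv\frac\omega2$ modulo $\pi.$ The four values of $\omega$ have sum at most $2\pi.$ So the four numbers $\frac{\pi-\omega}2\in(0,\frac\pi2]$ have mean at least $\frac\pi4.$ Since $\Lambda$ is strictly concave on $[0,\frac\pi2]$ and strictly decreasing on $[\frac\pi4,\frac\pi2],$ we get $V_0-V_\nu\leqslant8\Lambda(\frac\pi4).$ Equality forces every $\omega$ to be $\frac\pi2.$ Then all $\alpha_i$ and $\beta_j$ are congruent to $\frac\pi4$ modulo $\pi,$ and hence equal to $\frac\pi4.$

\medskip\noindent{\bf Step 2.} \emph{$V_\nu$ has the sign of $-\sin x\sin x'\sin x'',$ and vanishes when this product does.}

By (\ref{four}), $V_\nu$ is the increment of $\Lambda(\frac{\pi+t-x''}2)+\Lambda(\frac{\pi-t-x''}2)$ from $t=x-x'$ to $t=x+x'.$ That is,
$$V_\nu=\frac12\int_{x-x'}^{x+x'}\log\left|\frac{\cos\frac{t+x''}2}{\cos\frac{t-x''}2}\right|dt.$$
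This is odd and $2\pi$-periodic in $x'',$ and so by symmetry in each variable. We may thus assume $x,x',x''\in(0,\pi).$ The integrand is odd and $2\pi$-periodic in $t,$ and negative on $(0,\pi).$ After cancellation, the integral is over the nondegenerate interval $[\,|x-x'|,\min\{x+x',2\pi-x-x'\}]\subset[0,\pi].$ So it is negative.

\medskip\noindent{\bf Step 3.} If two of the $V_\nu$ are nonnegative, say $V_3$ and $V_4,$ then $V\leqslant\frac12(V_0-V_1)+\frac12(V_0-V_2),$ and Step 1 gives the result.

Otherwise three of them are negative. Three vertices meet every edge, so no $\sin x_e$ vanishes. Each edge has two ends, so $V_1V_2V_3V_4>0$ by Step 2, and all four are negative. Thus $xx'x''>0$ at each vertex. It follows that $\frac12(\pi-|x|-|x'|-|x''|)$ is one of the numbers (\ref{four}), and is nonnegative. Theorem \ref{MYU} then applies to $t\bx$ for $0<t<1,$ and by the Schl\"afli formula $\max V(t\bx,\cdot)$ is strictly decreasing in $t.$ Its limit as $t\to0$ is at most $\max V(\mathbf 0,\cdot),$ which is $v_8$ by the first case. Therefore $V(\bx,\xi)=\lim_{t\to1}V(t\bx,t\xi)<v_8.$
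\end{proof}

For $\bx$ near $\mathbf 0\in\mathbb C^6,$ the Implicit Function Theorem now gives a unique small solution $\xi(\bx)$ of $\partial V/\partial\xi=0,$ holomorphic in $\bx.$

\begin{proposition}\label{NeuZ}
For $\bx$ near $\mathbf 0\in\mathbb C^n,$
$$\frac{\Phi(2\I\bx)}{\I}=\mathcal V+2\sum_{s=1}^c\big(V(\bx_s,\xi(\bx_s))-v_8\big)+\frac\I2\sum_{k=1}^n\iota_kx_k^2.$$
\end{proposition}

\begin{proof}
Both sides are holomorphic and equal $\mathcal V$ at $\mathbf 0.$ It suffices to compare their derivatives when all $x_k$ are small and positive. By Proposition \ref{max} and compactness, the maximum of $V(\bx_s,\cdot)$ is then attained near $0,$ hence at $\xi(\bx_s).$ So by Theorem \ref{MYU}, $V(\bx_s,\xi(\bx_s))$ is the volume of the $s$-th tetrahedron in the cone metric on $(M_c,\FSL)$ with angles $2\bx.$ In this metric $\Hol(u_k)=2\I x_k.$ By the Schl\"afli formula and (\ref{hol}), the derivative of the right hand side in $x_k$ is $-\mathrm{length}(L_k)+\I\iota_kx_k=\Hol(v_k).$ By (\ref{NZ}), the left hand side has the same derivative.
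\end{proof}

\section{Asymptotics}\label{Asy}

We now prove Theorem \ref{main2} by following the sum along the family
$$W_t=U+\I tP,\qquad t\in[0,1].$$

\subsection{Critical points and critical values of $W_t$}

Let $\by=\mathbf 0.$ By Proposition \ref{max}, $\bz=\mathbf 0$ is a critical point of every $W_t,$ with value $0.$ Each coordinate of $\bz$ occurs in some tetrahedron, so the Hessian of $U$ in $\bz$ is negative definite there. The Hessian of $W_t$ is thus a complex symmetric matrix with negative definite real part, and is invertible.

By the Implicit Function Theorem and the compactness of $[0,1],$ for small real $\by$ the function $W_t(\cdot,\by)$ has a unique critical point $\bz^*=\bz^*(t,\by)$ near $\mathbf 0.$ It is smooth in $(t,\by).$ The critical value $\Psi(t,\by)=W_t(\bz^*,\by)$ satisfies
\begin{equation}\label{Psi}
\Psi(t,\mathbf 0)=0,\qquad\frac{\partial\Psi}{\partial t}=\I P(\bz^*,\by).
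\end{equation}

\begin{proposition}\label{crit}
For small $\by\in\mathbb R^n,$
$$\mathcal V+2\Psi(1,\by)=\Vol(M_{L_{\bth(\by)}})+\I\,\CS(M_{L_{\bth(\by)}}).$$
\end{proposition}

\begin{proof}
At the critical point $\xi_s=\xi(\bx_s).$ By Proposition \ref{NeuZ}, the left hand side is therefore the value of
$$G=\frac{\Phi(2\I\bx)}\I+\I\sum_{k=1}^np_kx_k^2+\I\sum_{i\in I}\big(2x_iy_i+q_iy_i^2\big)$$
at its unique small critical point in $(x_i)_{i\in I},$ where $x_j=y_j$ for $j\in J.$ Since $\Phi$ is even in each variable, $G$ is unchanged by $(x_k,y_k)\mapsto(-x_k,-y_k).$ So the critical value is even in each $y_k.$ Writing $\bth=\bth(\by),$ we may assume $y_i=-\theta_i/2$ for $i\in I$ and $y_j=\theta_j/2$ for $j\in J.$

Consider the structure with $\Hol(u_k)=2\I x_k.$ By (\ref{curves}), $\Hol(\mathfrak m_j)=\I\theta_j$ and
$$\frac{\partial G}{\partial x_i}=\Hol(v_i)+p_i\Hol(u_i)+2\I y_i=\Hol(\mathfrak m_i)-\I\theta_i.$$
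Hence the critical point is the structure of $M_{L_\bth}.$ There $\Hol(v_i)=-2\I(y_i+p_ix_i)$ and $\Hol(\gamma_i)=-2\I(x_i+q_iy_i),$ so the $i$-th summand of (\ref{VCS}) is $\I(p_ix_i^2+2x_iy_i+q_iy_i^2).$ The $j$-th summand is $\frac{x_j}2(\Hol(\gamma_j)-\Hol(v_j))=\I p_jx_j^2.$ Thus the right hand side of (\ref{VCS}) equals $G.$
\end{proof}

\subsection{Estimate of the tail}

Put $\phi_l=e^{\partial_lW_t}-1.$ The column vector $\phi=(\phi_1,\dots,\phi_d)^T$ vanishes at $\bz^*,$ so
\begin{equation}\label{A}
\phi(\bz)=A(\bz)(\bz-\bz^*),
\end{equation}
where $A(\bz)$ is the average of the Jacobian matrix of $\phi$ over the segment from $\bz^*$ to $\bz.$ At $(\bz,\by)=\mathbf 0,$ the matrix $A$ is the Hessian of $W_t.$ We can therefore fix $\delta>0,$ and then $\epsilon_0>0,$ so that the following hold for $t\in[0,1],$ $|\by|\leqslant\epsilon_0$ and large $r$:
\begin{enumerate}[(1)]
\item $U,$ $R_l$ and $A^{-1}$ are holomorphic and uniformly bounded on a neighborhood of the complex polydisc $|\bz|\leqslant5\delta;$
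\item on the real points of this polydisc $U$ is concave, and every point of the translated lattice in it belongs to $\Gamma,$ has $\chi=1$ and satisfies Lemma \ref{weight}(2);
\item $|\bz^*|\leqslant\delta.$
\end{enumerate}
From now on all constants are independent of $r,$ $t$ and $\by$ with $|\by|\leqslant\epsilon_0.$ The coordinates $y_i,$ $i\in I,$ need not come from colors.

By Proposition \ref{max} and the compactness of $\Sigma,$ we have $U\leqslant0$ on $\Gamma,$ and there is an $\eta>0$ with $U\leqslant-2\eta$ at the points of $\Gamma$ with $|\bz|\geqslant\delta/2.$ Lemma \ref{weight}(1) gives, for large $r,$
\begin{equation}\label{tail}
\sum_{\bz\in\Gamma}w(\bz)\leqslant r^{O(1)},\qquad\sum_{\bz\in\Gamma,\ |\bz|\geqslant\delta/2}w(\bz)\leqslant e^{-\eta/h}.
\end{equation}

\subsection{Summation by parts}

Let $\Gamma_\delta=\{\bz\in\Gamma\mid|\bz|\leqslant\delta\},$ and put
$$w_t=w\,e^{\I tP/h},\qquad\langle f\rangle=\sum_{\bz\in\Gamma_\delta}f(\bz)w_t(\bz).$$
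For a function $f$ holomorphic on a neighborhood of the polydisc $|\bz|\leqslant\rho,$ let $\|f\|_\rho$ be the maximum of $|f|$ on this polydisc.

\begin{lemma}\label{parts}
There are a constant $C\geqslant1$ and a linear operator $\mathcal D,$ the latter depending on $(r,t,\by),$ such that for $2\delta\leqslant\rho\leqslant5\delta$ and $2h\leqslant\tau\leqslant\delta,$
$$\big|\langle f\rangle-f(\bz^*)\langle1\rangle-h\langle\mathcal Df\rangle\big|\leqslant Ce^{-\eta/h}\|f\|_\rho,\qquad\|\mathcal Df\|_{\rho-\tau}\leqslant\frac C\tau\|f\|_\rho.$$
Moreover, $(\mathcal DP)(\bz^*)=\zeta(t,\by)+O(h)$ for a continuous function $\zeta$ independent of $r.$
\end{lemma}

\begin{proof}
We first divide by $\phi.$ We have $f-f(\bz^*)=\sum_l(z_l-z_l^*)g_l,$ where
$$g_l(\bz)=\frac{f(z_1,\dots,z_l,z_{l+1}^*,\dots,z_d^*)-f(z_1,\dots,z_{l-1},z_l^*,\dots,z_d^*)}{z_l-z_l^*}$$
is holomorphic. Since $|z_l-z_l^*|\geqslant\delta$ when $|z_l|=\rho,$ the maximum principle gives $\|g_l\|_\rho\leqslant2\|f\|_\rho/\delta.$ Define $(f_1,\dots,f_d)=(g_1,\dots,g_d)A^{-1}.$ By (\ref{A}),
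\begin{equation}\label{div}
f=f(\bz^*)+\sum_{l=1}^d\phi_lf_l,\qquad\|f_l\|_\rho=O(\|f\|_\rho).
\end{equation}

Next, $P$ is quadratic, so Lemma \ref{weight}(2) gives
$$\frac{w_t(\bz+h\be_l)}{w_t(\bz)}=R_l\,e^{\I t(\partial_lP+\frac h2\partial_l^2P)}=1+\phi_l+hE_l,$$
where $E_l$ is holomorphic in $(\bz,\by,t,h)$ and bounded. Multiply by $f_l(\bz)w_t(\bz),$ sum over $\Gamma_\delta$ and shift the index:
\begin{align*}
\big\langle(1+\phi_l+hE_l)f_l\big\rangle&=\sum_{\bz\in\Gamma_\delta+h\be_l}f_l(\bz-h\be_l)\,w_t(\bz)\\
&=\big\langle f_l(\,\cdot-h\be_l)\big\rangle+O\big(e^{-\eta/h}\|f\|_\rho\big).
\end{align*}
The last step uses (\ref{tail}), since $\Gamma_\delta$ and $\Gamma_\delta+h\be_l$ differ only at points with $|\bz|\geqslant\delta-h.$ Adding over $l$ and using (\ref{div}), we obtain the first estimate with
$$\mathcal Df=\sum_{l=1}^d\Big(\frac{f_l(\,\cdot-h\be_l)-f_l}h-E_lf_l\Big).$$

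On $|\bz|\leqslant\rho-\tau,$ the difference quotient is bounded by $\|\partial_lf_l\|_{\rho-\tau/2}.$ This is at most $\frac2\tau\|f_l\|_\rho$ by Cauchy's inequality, which proves the second estimate. For $f=P$ the functions $f_l$ do not involve $h$ and depend continuously on $(t,\by).$ So the last claim holds with $\zeta=-\sum_l(\partial_lf_l+E_lf_l),$ evaluated at $\bz=\bz^*$ and $h=0.$
\end{proof}

The sum $\langle1\rangle$ may be exponentially smaller than its terms, so it is not yet clear that $h\langle\mathcal Df\rangle$ is an error term. The next lemma shows that $\langle f\rangle$ has as much cancellation as $\langle1\rangle,$ down to a fixed exponential scale.

\begin{lemma}\label{bound}
There is a constant $\eta'\in(0,\eta)$ such that, for large $r,$
$$|\langle f\rangle|\leqslant\big(2|\langle1\rangle|+e^{-\eta'/h}\big)\|f\|_{3\delta}.$$
\end{lemma}

\begin{proof}
For $\rho\geqslant\delta,$ let $K(\rho)=\sup\{|\langle f\rangle|\mid\|f\|_\rho\leqslant1\}.$ By (\ref{tail}), $K(\rho)\leqslant r^{O(1)}.$ Lemma \ref{parts} with $\tau=2Ch$ gives
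$$K(\rho)\leqslant|\langle1\rangle|+Ce^{-\eta/h}+\frac12K(\rho-2Ch)\qquad(2\delta\leqslant\rho\leqslant3\delta).$$
Applying this $\lfloor\delta/(2Ch)\rfloor$ times, starting from $\rho=3\delta,$ we get
$$K(3\delta)\leqslant2|\langle1\rangle|+2Ce^{-\eta/h}+2^{-\lfloor\delta/(2Ch)\rfloor}r^{O(1)}.$$
So any positive $\eta'<\min\{\eta,\frac{\delta\log2}{2C}\}$ will do.
\end{proof}

\subsection{Asymptotics of the sum}

The constant $\eta'$ does not depend on $\by.$ By (\ref{Psi}), we can fix $\epsilon_1\in(0,\epsilon_0]$ such that
\begin{equation}\label{small}
|\Psi(t,\by)|\leqslant\eta'/2\qquad\text{for }t\in[0,1]\text{ and }|\by|\leqslant\epsilon_1.
\end{equation}

\begin{proposition}\label{ode}
There is a continuous nowhere vanishing function $B,$ independent of $r,$ such that uniformly for $|\by|\leqslant\epsilon_1,$
$$S(\by)=Y_r\,B(\by)\,e^{\Psi(1,\by)/h}\big(1+O(h)\big).$$
Here $Y_r>0$ does not depend on $(y_i)_{i\in I},$ and $\log Y_r=O(\log r).$
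\end{proposition}

\begin{proof}
Let $Y(t)=e^{-\Psi(t,\by)/h}\langle1\rangle$ and $Y_r=Y(0).$ At $t=0$ the point $\bz^*$ is real, by uniqueness. So $\Psi(0,\by)$ is the maximum of the concave function $U$ on the real cube $|\bz|\leqslant\delta.$ In particular, $Y_r$ is positive and independent of $(y_i)_{i\in I}.$ The set $\Gamma_\delta$ has at most $r^d$ points, and one of them is within $h$ of $\bz^*.$ Hence $\log Y_r=O(\log r)$ by Lemma \ref{weight}(1).

Now let $t$ be arbitrary. Apply Lemma \ref{parts} with $\tau=\delta,$ first to $P$ with $\rho=5\delta$ and then to $\mathcal DP$ with $\rho=4\delta.$ This gives $\|\mathcal D^2P\|_{3\delta}=O(1)$ and
\begin{align*}
\langle P\rangle&=\big(P(\bz^*)+h(\mathcal DP)(\bz^*)\big)\langle1\rangle+h^2\langle\mathcal D^2P\rangle+O\big(e^{-\eta/h}\big)\\
&=\big(P(\bz^*)+h\zeta\big)\langle1\rangle+O\big(h^2|\langle1\rangle|+e^{-\eta'/h}\big),
\end{align*}
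where the second line uses Lemma \ref{bound}. Since $\frac d{dt}\langle1\rangle=\frac\I h\langle P\rangle,$ we obtain from (\ref{Psi}) and (\ref{small}) that
$$Y'=\frac\I h\,e^{-\Psi/h}\big(\langle P\rangle-P(\bz^*)\langle1\rangle\big)=\I\zeta Y+O\big(h|Y|+h^{-1}e^{-\eta'/(2h)}\big).$$
The last error is $O(hY_r),$ because $\log Y_r=O(\log r).$ So the function
$$Z(t)=\frac{Y(t)}{Y_r}\exp\Big(-\I\int_0^t\zeta(t',\by)\,dt'\Big)$$
satisfies $Z(0)=1$ and $Z'=O(h(|Z|+1)).$ By Gronwall's inequality, $Z(1)=1+O(h).$

This is the stated formula for $\langle1\rangle$ at $t=1,$ with $B(\by)=\exp(\I\int_0^1\zeta(t,\by)\,dt).$ By (\ref{tail}), $S(\by)$ differs from that sum by at most $e^{-\eta/h},$ which by (\ref{small}) is absorbed in the relative error $O(h).$
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
The continuous function $\widetilde B(\by)=\sum_{\bsi}B(\bsi\by)$ equals $2^{|I|}B(\mathbf 0)\neq0$ at the origin. Choose $\epsilon\in(0,\epsilon_1]$ so that it has no zero with $|\by|<\epsilon,$ and suppose that $\by$ converges to a point of this region. This includes every sequence of colorings whose limiting cone angles are less than $\epsilon.$

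The $2^{|I|}$ sums $S(\bsi\by)$ share the same factor $Y_r.$ By Proposition \ref{crit} they also share the same exponent, since $\bth(\bsi\by)=\bth(\by).$ As $\frac1{2h}=\frac r{4\pi},$ Propositions \ref{computation}, \ref{crit} and \ref{ode} give
$$\RT_r(M,L,(\mathbf n_I,\mathbf m_J))=\kappa_r'\,Y_r\big(\widetilde B(\by)+O(h)\big)\,e^{\frac r{4\pi}\big(\Vol(M_{L_{\bth(\by)}})+\I\,\CS(M_{L_{\bth(\by)}})\big)}.$$
The sequences $\kappa_r'$ and $Y_r$ are tame, and $\widetilde B(\by)+O(h)$ converges to a nonzero number. Their product is therefore tame. This proves Theorem \ref{main2}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the Volume Conjecture}, J. Differential Geom. 120 (2022). arXiv:1807.03327.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Three-manifold invariants derived from the Kauffman bracket}, Topology 31 (1992).

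\bibitem{BGG} A. Borodin, V. Gorin and A. Guionnet, \emph{Gaussian asymptotics of discrete $\beta$-ensembles}, Publ. Math. Inst. Hautes \'Etudes Sci. 125 (2017).

\bibitem{BGK} G. Borot, A. Guionnet and K. K. Kozlowski, \emph{Asymptotic expansion of a partition function related to the sinh-model}, arXiv:1412.7721.

\bibitem{C1} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the Volume Conjecture}, Geom. Topol. 11 (2007).

\bibitem{C2} F. Costantino, \emph{Coloured Jones invariants of links and the Volume Conjecture}, J. Lond. Math. Soc. 76 (2007).

\bibitem{CT} F. Costantino and D. Thurston, \emph{$3$-manifolds efficiently bound $4$-manifolds}, J. Topol. 1 (2008).

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Ko} S. Kojima, \emph{Deformations of hyperbolic $3$-cone-manifolds}, J. Differential Geom. 49 (1998).

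\bibitem{Li} W. B. R. Lickorish, \emph{The skein method for three-manifold invariants}, J. Knot Theory Ramifications 2 (1993).

\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the Volume Conjectures for Dehn-filled $3$-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.

\bibitem{MO} R. Meyerhoff and M. Ouyang, \emph{The $\eta$-invariants of cusped hyperbolic $3$-manifolds}, Canad. Math. Bull. 40 (1997).

\bibitem{MR} R. Meyerhoff and D. Ruberman, \emph{Cutting and pasting and the $\eta$-invariant}, Duke Math. J. 61 (1990).

\bibitem{MY} J. Murakami and M. Yano, \emph{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. 13 (2005).

\bibitem{N} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984).

\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).

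\bibitem{O} T. Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. 7 (2016).

\bibitem{PW} T. Pandey and K. H. Wong, \emph{On the asymptotic expansion for the relative Reshetikhin-Turaev invariants of fundamental shadow link pairs}, arXiv:2105.08805.

\bibitem{S} C. Shen, \emph{The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{U} A. Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, in Non-Euclidean geometries, Springer, 2006.

\bibitem{WY} K. H. Wong and T. Yang, \emph{Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I}, Comm. Math. Phys. 400 (2023). arXiv:2008.05045.

\bibitem{WY2} K. H. Wong and T. Yang, \emph{Computation of leading coefficients in asymptotics of relative quantum invariants}, arXiv:2103.15056.

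\end{thebibliography}

\end{document}
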